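\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\st}{\sigma_{\mathrm{total}}}

\begin{document}

\title{Exact cancellation of the energy-flux noise induced by imperfections of the Gaussian beam in the Li-Baker HFGW detector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that the energy-flux noise of an imperfect Gaussian beam (GB) in the Li-Baker high-frequency gravitational wave (HFGW) detector can be cancelled without purifying the beam. A recent analysis required the power fraction of cross-polarized Laguerre--Gaussian (LG) modes to be below $10^{-49}$ and proposed removing them with a polarizer. Restoring the longitudinal electric field demanded by Gauss's law, we find that co-polarized modes are equally harmful: behind a perfect polarizer, the $\mathrm{LG}_{01}$ mode must still satisfy $\sigma_{01}<6.0\times10^{-49}$. We therefore propose to weight the tangential flux by the radius, integrate it over one plane on each side of the magnet, and subtract. In full Maxwell theory, the noise of this readout vanishes to all orders for forward-propagating imperfections of any size and polarization, while the signal remains linear in the strain. For ideal receivers of radius $1\,\mathrm m$ and unchanged detector parameters, we prove that the noise-to-signal ratio is below $10^{-10}$ for every superposition of $\mathrm{LG}_{nl}$ modes with $2n+|l|\le20$ and total power fraction up to $10^{-2}$. The purity requirement is thus relaxed by at least 47 orders of magnitude. Receiver errors and shot noise are not removed and remain severe.
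\end{abstract}

\section{Introduction}\label{sec1}

Gravitational waves (GWs) were first observed directly in 2015, a century after their prediction~\cite{Abbott}. The band above the reach of ground-based interferometers has yet to yield a detection. High-frequency gravitational waves (HFGWs) in this band could come from the early universe or from light primordial black holes, and many laboratory searches for them have been proposed~\cite{Aggarwal}.

At microwave frequencies, most proposals use the conversion of GWs into photons in a magnetic field, known as the inverse Gertsenshtein effect~\cite{Gertsenshtein,Boccaletti}. The converted power is quadratic in the strain. The Li-Baker detector~\cite{Li2003,Li2008,Li2009} obtains a linear response by letting the converted wave interfere with a strong Gaussian beam (GB). The resulting transverse energy flux is read out on a plane where that of an ideal GB vanishes.

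The price of the linear response is noise from the GB itself~\cite{Ringwald}, and the need for extreme beam purity was pointed out in Ref.~\cite{Aggarwal}. Yang et al.~\cite{Yang} recently quantified this requirement by expanding the imperfections in Laguerre--Gaussian (LG) modes. They found that the cross-polarized modes must have a total power fraction $\st<10^{-49}$, and that $\st=10^{-3}$ gives a noise-to-signal ratio of order $10^{22}$. For comparison, the higher-order-mode content of the LIGO laser is about $5\times10^{-3}$~\cite{Kwee}. They also found no noise from co-polarized modes and accordingly proposed a polarizer.

We improve on these results in two steps. First, we show that the absence of co-polarized noise is a consequence of omitting the longitudinal electric field, so that a polarizer does not solve the problem. Second, we construct a readout of the same tangential flux in which the noise of both polarizations cancels. Since the converted field is only about $10^{-24}$ of the GB field, a cancellation within the paraxial approximation would not suffice. We therefore prove it for exact Maxwell fields and bound the error caused by the finite size of the receivers. As in Ref.~\cite{Yang}, a receiver is taken to measure the time-averaged Poynting vector without disturbing the field, and other noise sources are set aside.

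Two ingredients are known in optics. One is the division of the energy flux into orbital and spin parts~\cite{Allen,Berry,Bekshaev}. The other is that the angular momentum per unit length of a freely propagating beam is independent of position~\cite{Barnett,Ornigotti}. In a different GW detector, Wu and Fan~\cite{Wu} suppress mode-impurity noise by balanced detection, working to first order in the impurities. To our knowledge, the two-plane readout, its response to the GW, and the finite-receiver bound are new.

In Sec.~\ref{sec2} we recall the signal of the Li-Baker detector. In Sec.~\ref{sec3} we derive the noise of the conventional readout. In Sec.~\ref{sec4} we construct the new readout and determine its tolerances. Section~\ref{sec5} gives our conclusions.

\section{Operating principles of the Li-Baker detector}\label{sec2}

We use the model of Refs.~\cite{Li2003,Yang}. A static magnetic field $B_0\hat{\mathbf y}$ fills the slab $|z|\le\ell/2$. An $x$-polarized GB and a ``$\times$''-mode plane GW of amplitude $A_\times$ travel along $+z$ with the same angular frequency $\omega=ck$. The factor $e^{-i\omega t}$ is suppressed, and the direct coupling of the GW to the GB is neglected. The induced field obeys~\cite{Li2003}
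\begin{equation}
(\partial_z^2+k^2)E_y^{(1)}=-iA_\times B_0k^2c\,e^{i(kz+\delta)},\qquad |z|\le\ell/2,
\end{equation}
where $\delta$ is the phase of the GW relative to the GB. The outgoing Green function $e^{ik|z-z'|}/(2ik)$ gives
\begin{equation}\label{waves}
\begin{aligned}
E_y^{(1)}&=-cB_x^{(1)}=\mathcal E_+e^{ikz}, & z&>\ell/2,\\
E_y^{(1)}&=+cB_x^{(1)}=\mathcal E_-e^{-ikz}, & z&<-\ell/2,
\end{aligned}
\end{equation}
with
\begin{equation}\label{amp}
\mathcal E_+=-\tfrac12A_\times B_0\,\omega\ell\,e^{i\delta},\qquad |\mathcal E_-|\le|\mathcal E_+|.
\end{equation}
When $\ell$ is a whole number of wavelengths, $\mathcal E_-=0$ and we recover the solution of Ref.~\cite{Li2003}.

The conventional receiver measures the tangential flux at $z=0$ and $\phi=\pi/2$. At the optimal phase, the signal there has magnitude~\cite{Li2003,Yang}
\begin{equation}\label{SGW}
S_{\mathrm{GW}}=\frac{A_\times B_0\,\ell\,r\,\psi(r)}{4\mu_0W_0^2},\qquad \psi(r)=\psi_0e^{-r^2/W_0^2}.
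\end{equation}
All numbers below are evaluations of closed formulas with the parameters of Table~\ref{tab1}, for which $kW_0\simeq31.4$.

\begin{table}[ht]
\centering
\caption{Detector parameters, taken from Ref.~\cite{Yang}}\label{tab1}
\begin{tabular}{lcc}
\toprule
Quantity & Symbol & Value\\
\midrule
Frequency & $\omega/2\pi$ & $3.0\times10^{10}\,\mathrm{Hz}$\\
Waist radius & $W_0$ & $0.05\,\mathrm m$\\
Static magnetic field & $B_0$ & $30\,\mathrm T$\\
Interaction length & $\ell$ & $0.10\,\mathrm m$\\
Strain amplitude & $A_\times$ & $10^{-30}$\\
Peak field of the GB & $\psi_0$ & $3.0\times10^5\,\mathrm{V/m}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Laguerre--Gaussian beams and energy-flux noise}\label{sec3}

\subsection{Laguerre--Gaussian beams}\label{sec31}

Let $\mathbf q=(k_x,k_y)$, $k_z=\sqrt{k^2-q^2}$ and $\hat{\mathbf k}=\mathbf k/k$. By a \emph{forward beam} we mean a field
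\begin{equation}\label{beam}
(\mathbf E,\,c\mathbf B)=\int\frac{d^2q}{2\pi}\,(\mathbf e,\,\mathbf b)\,e^{i\mathbf k\cdot\mathbf x},\qquad
\hat{\mathbf k}\cdot\mathbf e=0,\qquad \mathbf b=\hat{\mathbf k}\times\mathbf e,
\end{equation}
where $\mathbf e(\mathbf q)$ is smooth and has compact support in $q<k$. Such a field solves the vacuum Maxwell equations exactly. It decays faster than any power of $r$ in each transverse plane.

To describe an imperfect GB, put $\rho=\sqrt2\,r/W_0$ and take the waist profile~\cite{Allen}
\begin{align}
\mathbf u&=\psi(r)\Big[\hat{\mathbf x}+\sum_{n,l}\big(c^x_{nl}\hat{\mathbf x}+c^y_{nl}\hat{\mathbf y}\big)\mathcal M_{nl}(\rho)\,e^{-il\phi}\Big],\label{profile}\\
\mathcal M_{nl}(\rho)&=\sqrt{\frac{n!}{(n+|l|)!}}\;\rho^{|l|}L_n^{|l|}(\rho^2).
\end{align}
The sum is finite and $c^x_{00}=0$. We allow $c^y_{00}\ne0$, which describes a polarization error of the fundamental mode. The modes are orthogonal and have equal norms, so their power fractions are
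\begin{equation}
\sigma^p_{nl}=|c^p_{nl}|^2\quad(p=x,y),\qquad \sigma^p=\sum_{n,l}\sigma^p_{nl},\qquad \st=\sigma^x+\sigma^y.
\end{equation}

The purely transverse field $\mathbf u\,e^{ikz}$ violates Gauss's law~\cite{Lax}. We complete it to an exact solution by choosing
\begin{equation}\label{exact}
\mathbf e=\frac{\chi(\zeta)}{k}\big(k_z\check u_x,\;k_z\check u_y,\;-\mathbf q\cdot\check{\mathbf u}\big),\qquad \zeta=\frac{q^2}{k^2},
\end{equation}
where a check denotes the unitary transverse Fourier transform. The function $\chi$ discards the far tail of the Gaussian spectrum, including its evanescent part. It may be any smooth function with $0\le\chi\le1$ and $|\chi'|\le20$ that equals $1$ for $\zeta\le0.8$ and $0$ for $\zeta\ge0.9$. Note that $u_y=0$ implies $E_y=0$ everywhere, as it should behind a perfect polarizer.

The time-averaged flux is $\mathbf S=\Re(\mathbf E^*\times\mathbf B)/2\mu_0$. Using $\mathbf B=-(i/\omega)\nabla\times\mathbf E$ and $\nabla\cdot\mathbf E=0$, one obtains its orbital and spin parts~\cite{Berry,Bekshaev},
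\begin{equation}
2\mu_0\omega S_i=\Im(E_j^*\partial_iE_j)-\partial_j\Im(E_j^*E_i).
\end{equation}
In the rest of this section we work to leading order in $(kW_0)^{-1}$. At $z=0$ we then have $\mathbf E_\perp=\mathbf u$ and $E_z=(i/k)\nabla\cdot\mathbf u$. The product $E_z^*E_i$ varies with $z$ on the scale $kW_0^2$. For transverse $i$, both terms with $j=z$ are therefore of relative order $(kW_0)^{-2}$, and
\begin{equation}\label{Sphi}
2\mu_0\omega S_\phi=\frac1r\Im(\mathbf u^*\cdot\partial_\phi\mathbf u)-\partial_r\Im(u_x^*u_y).
\end{equation}
This differs from the flux used in Ref.~\cite{Yang}, where $E_z=0$. That choice drops the second term of $S_x\propto\Re(E_y^*B_z-E_z^*B_y)$, although the two terms are of the same order.

\subsection{Co-polarized LG beam}\label{sec32}

For a single co-polarized mode, Eq.~\eqref{Sphi} gives
\begin{equation}\label{Sco}
S_\phi=-\frac{r\psi^2}{\mu_0\omega W_0^2}\,C^x_{nl}\Big[\Re\big(c^x_{nl}e^{-il\phi}\big)+\sigma^x_{nl}\mathcal M_{nl}\Big],\qquad
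C^x_{nl}=\frac{l\,\mathcal M_{nl}}{\rho^2}.
\end{equation}
This has no factor $\cos\phi$. Modes with $l\neq0$ carry orbital angular momentum~\cite{Allen}, and the associated flux crosses the plane $\phi=\pi/2$.

There is a simple check that needs no expansion. Rotate the ideal beam about the $y$ axis by an angle $\alpha$. The result is an exact solution with $E_y=0$, yet on the $y$ axis it has $|S_x|=S_z|\sin\alpha|$, where $S_z\simeq\psi^2/2\mu_0c$ is the flux before the rotation. At $r=W_0/\sqrt2$ this exceeds the signal~\eqref{SGW} once
\begin{equation}\label{tilt}
|\alpha|>\frac{cA_\times B_0\,\ell\,r}{2W_0^2\,\psi(r)}=3.5\times10^{-26}.
\end{equation}

\subsection{Cross-polarized LG beam}\label{sec33}

For a cross-polarized mode, the part of Eq.~\eqref{Sphi} linear in $c^y_{nl}$ is
\begin{equation}\label{Scross}
S_\phi=\frac{r\psi^2}{\mu_0\omega W_0^2}\,C^y_{nl}\,\Im\big(c^y_{nl}e^{-il\phi}\big),\qquad
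C^y_{nl}=2\mathcal M_{nl}-\frac1\rho\frac{d\mathcal M_{nl}}{d\rho}.
\end{equation}
The linear terms in Eqs.~\eqref{Sco} and~\eqref{Scross} add coherently. Dividing by Eq.~\eqref{SGW} and applying the Cauchy--Schwarz inequality, we find the largest first-order noise-to-signal ratio for a given set of modes:
\begin{equation}\label{Rpoint}
\mathcal R_{\max}=\frac{4\psi(r)}{A_\times B_0\,\ell\,\omega}\,\Big[\st\sum_{p,n,l}(C^p_{nl})^2\Big]^{1/2}.
\end{equation}
It is attained for $|c^p_{nl}|\propto|C^p_{nl}|$ with aligned phases. At $r=W_0/\sqrt2$ the prefactor is $1.29\times10^{24}$.

Table~\ref{tab2} lists some single-mode tolerances. We reproduce the bound of Ref.~\cite{Yang} for the cross-polarized $\mathrm{LG}_{01}$ mode, but the same bound applies to the co-polarized $\mathrm{LG}_{01}$ mode. A polarizer thus leaves the purity requirement at the $10^{-49}$ level.

\begin{table}[ht]
\centering
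\caption{Single-mode tolerances of the conventional readout at $r=W_0/\sqrt2$, for the worst phase}\label{tab2}
\begin{tabular}{lcccc}
\toprule
Polarization & $(n,l)$ & $|C|$ in Ref.~\cite{Yang} & $|C|$ here & Largest $\sigma_{nl}$ for $\mathcal R<1$\\
\midrule
Co & $(0,\pm1)$ & $0$ & $1$ & $6.0\times10^{-49}$\\
Co & $(0,\pm2)$ & $0$ & $\sqrt2$ & $3.0\times10^{-49}$\\
Cross & $(0,0)$ & not included & $2$ & $1.5\times10^{-49}$\\
Cross & $(0,\pm1)$ & $1$ & $1$ & $6.0\times10^{-49}$\\
Cross & $(1,0)$ & $0$ & $2$ & $1.5\times10^{-49}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Cancellation of the energy-flux noise}\label{sec4}

The size of these tolerances has a simple origin. Locally, the converted wave looks like a cross-polarized imperfection of relative intensity $|\mathcal E_+/\psi_0|^2\simeq9\times10^{-49}$. What distinguishes it is that it is created inside the magnet, whereas the imperfections are present on both sides. We therefore look for a moment of $S_\phi$ that is preserved by free propagation and changed by the conversion.

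\subsection{Two-plane readout}\label{sec41}

Choose planes $z_1<-\ell/2$ and $z_2>\ell/2$, and define
\begin{equation}\label{D}
J(z)=\int rS_\phi\,dx\,dy=\int(xS_y-yS_x)\,dx\,dy,\qquad D=J(z_2)-J(z_1).
\end{equation}
Here $J/c^2$ is the angular momentum per unit length. The plane waves~\eqref{waves} have no transverse flux of their own. Hence $D=D^{(0)}+D^{(1)}$, where the noise $D^{(0)}$ comes from the beam alone and the signal $D^{(1)}$ is the interference term.

Consider the noise first. It is known that $J^{(0)}$ does not depend on $z$~\cite{Barnett,Ornigotti}, and we give a short proof for an arbitrary forward beam. Multiplication by $x$ corresponds to $i\partial/\partial k_x$, and
\begin{equation}
i\frac{\partial}{\partial k_x}\big(\mathbf b\,e^{ik_zz}\big)=\Big(i\frac{\partial\mathbf b}{\partial k_x}+z\frac{k_x}{k_z}\mathbf b\Big)e^{ik_zz}.
\end{equation}
The same holds for $y$. Parseval's identity and $\mathbf e^*\times\mathbf b=|\mathbf e|^2\hat{\mathbf k}$ then give
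\begin{equation}\label{null}
D^{(0)}=\frac{z_2-z_1}{2\mu_0c}\int d^2q\,|\mathbf e|^2\,\frac{k_xk_y-k_yk_x}{k\,k_z}=0.
\end{equation}
No expansion in the imperfections or in $(kW_0)^{-1}$ has been made.

For the signal, the interference terms are $S^{(1)}_x=\Re(E_y^{(1)}B_z^*)/2\mu_0$ and $S^{(1)}_y=\Re(B_x^{(1)}E_z^*)/2\mu_0$, where $E_z$ and $B_z$ belong to the beam. Thus
\begin{equation}\label{J1}
J^{(1)}=\frac1{2\mu_0c}\Re\Big[cB_x^{(1)}\!\int xE_z^*\,dx\,dy-E_y^{(1)}\!\int y\,cB_z^*\,dx\,dy\Big].
\end{equation}
The two integrals are derivatives of the spectrum at $\mathbf q=0$. From $e_z=-(k_xe_x+k_ye_y)/k_z$ and $b_z=(k_xe_y-k_ye_x)/k$, we obtain
\begin{equation}\label{moments}
\int xE_z\,dx\,dy=\int y\,cB_z\,dx\,dy=-\frac ik\,I\,e^{ikz},\qquad I=2\pi e_x(0)=\int E_x\big|_{z=0}\,dx\,dy .
\end{equation}
It follows that
\begin{equation}
J^{(1)}=\frac1{2\mu_0\omega}\Im\Big[\big(E_y^{(1)}-cB_x^{(1)}\big)I^*e^{-ikz}\Big].
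\end{equation}
By Eq.~\eqref{waves} this vanishes at $z_1$, whatever the value of $\mathcal E_-$. Combining the value at $z_2$ with Eq.~\eqref{null}, we conclude that for every forward beam
\begin{equation}\label{main}
\boxed{\;D=\frac{\Im(\mathcal E_+I^*)}{\mu_0\omega}.\;}
\end{equation}
The output is linear in $A_\times$ and is exactly zero in the absence of a GW. It does not depend on $z_1$ or $z_2$, so each plane may be replaced by an average over a slab on the same side of the magnet.

For the beam~\eqref{profile}, the integral $\int_0^\infty e^{-s/2}L_n(s)\,ds=2(-1)^n$ gives $I=\pi W_0^2\psi_0[1+\sum_n(-1)^nc^x_{n0}]$. We fix $\delta=-\pi/2$, which is the optimal phase for the ideal GB. Then
\begin{equation}\label{signal}
D=D_0\Big[1+\Re\sum_{n\ge1}(-1)^nc^x_{n0}\Big],\qquad
D_0=\frac{\pi W_0^2\psi_0A_\times B_0\,\ell}{2\mu_0}=2.8\times10^{-21}\,\mathrm{W\,m}.
\end{equation}
The cross-polarized modes have dropped out entirely, as have all modes with $l\ne0$. The remaining modes only rescale the signal.

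\subsection{Receivers of finite radius}\label{sec42}

We now restrict the integrals in Eq.~\eqref{D} to $r\le20W_0=1\,\mathrm m$ and denote the output by $D_{\mathrm f}$. We place the planes at $|z_{1,2}|\le0.06\,\mathrm m$, so that $k|z|\le38$. We admit all modes of both polarizations with $2n+|l|\le20$, and assume $\st\le1$. This includes the modes with $n<7$ and $|l|<3$, the range sampled in Ref.~\cite{Yang}. By Eq.~\eqref{null}, the remaining noise is due only to the part of the beam that misses the receivers. We bound that part for the exact field~\eqref{exact}.

Introduce the conjugate variables $\mathbf X=\sqrt2\,(x,y)/W_0$ and $\mathbf P=W_0\mathbf q/\sqrt2$. Then $\zeta=P^2/\kappa^2$ with $\kappa^2=k^2W_0^2/2>490$, and a receiver covers $X^2\le800$. In this subsection, norms are taken in $L^2(d^2X)$ and Fourier transforms are unitary in these variables. The subscripts ``in'' and ``out'' refer to $X^2\le800$ and $X^2>800$. We divide $\mathbf u$ and the six-component field $F=(\mathbf E,c\mathbf B)$ by $\psi_0\sqrt{\pi(1+\st)}$, so that $\|\mathbf u\|=1$ and $\|F\|^2\le2$.

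Before this rescaling, $|S_\phi|\le(|\mathbf E|^2+c^2|\mathbf B|^2)/4\mu_0c$. Adding the contributions of the two planes and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{leak}
\frac{|D^{(0)}_{\mathrm f}|}{D_0}\le\Lambda\,(1+\st)\max_{z=z_1,z_2}\|XF\|\,\|F\|_{\mathrm{out}},\qquad
\Lambda=\frac{\psi_0W_0}{2\sqrt2\,cA_\times B_0\,\ell}<6\times10^{24}.
\end{equation}
To estimate the right-hand side, we approximate $F$ by a polynomial times a Gaussian.

\paragraph{Pointwise bound.}
Let $V_N$ be the space of vector-valued polynomials of degree at most $N$ multiplied by $e^{-X^2/2}$. It is invariant under the Fourier transform, and $\mathbf u\in V_{20}$. For the normalized Hermite functions $h_m$ and $0<t<1$, Mehler's formula~\cite{DLMF} reads
\begin{equation}
\sum_{m\ge0}t^mh_m(s)^2=\frac1{\sqrt{\pi(1-t^2)}}\exp\Big(-\frac{1-t}{1+t}s^2\Big).
\end{equation}
Expand $f\in V_N$ in the products $h_m(X_1)h_{m'}(X_2)$ with $m+m'\le N$. The Cauchy--Schwarz inequality and $1\le t^{m+m'-N}$ give
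\begin{equation}\label{point}
|f(\mathbf X)|^2\le\frac{t^{-N}\|f\|^2}{\pi(1-t^2)}\exp\Big(-\frac{1-t}{1+t}X^2\Big).
\end{equation}

\paragraph{Decomposition of the field.}
Put $\mathbf p=\mathbf q/k$ and $\mathbf v=(\check u_y,-\check u_x)$, regarded as transverse vectors. Equation~\eqref{exact} states that $\mathbf e=\chi\,\hat{\mathbf k}\times\mathbf v$, and hence $\mathbf b=\chi\,[\hat{\mathbf k}(\mathbf p\cdot\mathbf v)-\mathbf v]$. On the plane $z$ we can therefore write
\begin{equation}
\check F=\chi\,(g_0Q_0+g_1Q_1)\,\check{\mathbf u},\qquad g_j(\zeta)=(1-\zeta)^{j/2}e^{ikz\sqrt{1-\zeta}},
\end{equation}
where
\begin{equation}
Q_0\check{\mathbf u}=\big(0,0,-\mathbf p\cdot\check{\mathbf u};\ \mathbf p(\mathbf p\cdot\mathbf v)-\mathbf v,\,0\big),\qquad
Q_1\check{\mathbf u}=\big(\check{\mathbf u},0;\ 0,0,\mathbf p\cdot\mathbf v\big).
\end{equation}
The matrices $Q_j$ are polynomials in $\mathbf P$ of degree at most two. Resolving $\check{\mathbf u}$ along and across $\mathbf p$ shows that their norms are at most $1+\zeta$.

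For complex $|\zeta|<1$, the number $w=\sqrt{1-\zeta}$ lies inside the lemniscate $|w^2-1|=1$, where $|\Im w|\le1/2$. On this disc $g_j$ is thus analytic and bounded by $\sqrt2\,e^{19}<G\equiv3\times10^8$. By Cauchy's estimate, its Taylor coefficients are also bounded by $G$. Let $T_j$ be its Taylor polynomial of degree $79$. For $0\le\zeta\le0.8$, summing the remainder gives $|\chi g_j-T_j|\le5G\zeta^{80}$. For $\zeta\ge0.8$, we use $|\chi g_j|\le1$ and bound the $80$ terms of $T_j$ separately, which gives $|\chi g_j-T_j|\le81G(\zeta/0.8)^{79}$. In both ranges,
\begin{equation}\label{rem}
(1+\zeta)\,|\chi g_j-T_j|\le146\,G\,(\zeta/0.8)^{80}.
\end{equation}
Now write $F=F_1+F_2$, with $\check F_1=(T_0Q_0+T_1Q_1)\check{\mathbf u}$. Then $F_1\in V_{180}$, while Eq.~\eqref{rem} gives $|\check F_2|\le10^{11}(P^2/392)^{80}|\check{\mathbf u}|$.

\paragraph{Field outside the receiver.}
We apply Eq.~\eqref{point} to $\check{\mathbf u}$ with $N=20$ and $t=1/9$, and use $\int P^{320}e^{-0.8P^2}d^2P=\pi\,160!/0.8^{161}$. Since $160!<4.8\times10^{284}$ and $313.6^{160}>2.6\times10^{399}$,
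\begin{equation}\label{F2}
\|F_2\|^2\le10^{22}\cdot9^{20}\cdot\frac{81}{64}\cdot\frac{160!}{313.6^{160}}<3\times10^{-74}.
\end{equation}
In particular, $\|F_1\|^2<2.1$. Applying Eq.~\eqref{point} to $F_1$ with $N=180$ and $t=1/3$ gives
\begin{equation}\label{F1}
|F_1|\le3^{90}e^{-X^2/4},\qquad \|F_1\|^2_{\mathrm{out}}\le2\pi\,3^{180}e^{-400}<10^{-87}.
\end{equation}
Therefore $\|F\|_{\mathrm{out}}<2\times10^{-37}$.

\paragraph{Residual noise.}
A rough bound suffices for $\|XF\|=\|\nabla_{\!P}\check F\|$. The matrix that maps $\check{\mathbf u}$ to
$\check F=\chi e^{ik_zz}\big(\hat{\mathbf k}\times\mathbf v,\ \hat{\mathbf k}\times(\hat{\mathbf k}\times\mathbf v)\big)$
has norm at most $\sqrt2$. On $\zeta\le0.9$ we have
\begin{equation}
|\nabla_{\!P}\chi|\le\frac{40}{\kappa}<2,\qquad |z\nabla_{\!P}k_z|\le\frac{3k|z|}{\kappa}<5.2,\qquad
\Big|\frac{\partial\hat{\mathbf k}}{\partial P_i}\Big|\le\frac{\sqrt{10}}{\kappa}<0.15 .
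\end{equation}
Each partial derivative of the matrix thus has norm below $7.2\sqrt2+0.15\sqrt5<11$. Moreover $\|X\mathbf u\|^2\le42$, because $42$ is the largest eigenvalue of $X^2-\nabla_X^2$ on $V_{20}$. Hence $\|XF\|\le11\sqrt2+\sqrt{84}<25$, and Eq.~\eqref{leak} yields
\begin{equation}\label{noise}
|D^{(0)}_{\mathrm f}|<3\times10^{-11}(1+\st)\,D_0 .
\end{equation}

\paragraph{Loss of signal.}
The finite radius also changes the two integrals in Eq.~\eqref{J1}. The function $\check F_2$ and its gradient vanish at $\mathbf P=0$, so $\int X_iF_2\,d^2X=0$. Equations~\eqref{F2} and~\eqref{F1} then give
\begin{equation}
\begin{aligned}
\Big|\int_{\mathrm{out}}X_iF\,d^2X\Big|&=\Big|\int_{\mathrm{out}}X_iF_1\,d^2X-\int_{\mathrm{in}}X_iF_2\,d^2X\Big|\\
&\le10^{-41}+800\sqrt\pi\,\|F_2\|<3\times10^{-34}.
\end{aligned}
\end{equation}
In the same units, the fundamental mode gives each integral in Eq.~\eqref{moments} the modulus $2\sqrt\pi/(\kappa\sqrt{1+\st})>0.1$, and each downstream integral contributes $D_0/2$. There are four integrals on the two planes, and $|\mathcal E_-|\le|\mathcal E_+|$. The signal therefore differs from Eq.~\eqref{signal} by less than $10^{-32}D_0$.

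Finally, the sum in Eq.~\eqref{signal} has at most ten terms, so its modulus is at most $\sqrt{10\sigma^x}$. Whenever the denominator below is positive, the noise-to-signal ratio satisfies
\begin{equation}\label{final}
\boxed{\;\mathcal R=\frac{|D_{\mathrm f}^{(0)}|}{|D_{\mathrm f}^{(1)}|}<\frac{3\times10^{-11}\,(1+\st)}{1-\sqrt{10\sigma^x}-10^{-32}}.\;}
\end{equation}
Thus $\mathcal R<10^{-10}$ for all amplitudes, phases and polarizations with $\st\le10^{-2}$. For purely cross-polarized imperfections, the case in which Ref.~\cite{Yang} requires $\st<10^{-49}$, the same conclusion holds up to $\st=1$.

\subsection{Limits of the cancellation}\label{sec43}

Some restriction on the beam, such as our limit on the mode order, is needed to make the noise of a finite receiver negligible by the argument above. In fact, no bounded receiver of transverse flux can reproduce the exact identity~\eqref{null}. To see this, let the output be $\int\mathbf w\cdot\mathbf S\,d^3x$, where the real weight $\mathbf w$ has bounded support and $w_z=0$. Weights concentrated on surfaces or points are allowed. Suppose that the output vanishes for every forward beam. It then vanishes for every pair of forward plane waves, since these are locally uniform limits of forward beams.

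Take wave vectors $\mathbf k\ne\mathbf k'$, put $\mathbf K=\mathbf k'-\mathbf k$, and let $\mathbf t$ be a unit vector normal to both. For electric amplitudes $\mathbf t$ and $\beta\mathbf t$, the interference flux is proportional to $(\hat{\mathbf k}+\hat{\mathbf k}')\Re(\beta e^{i\mathbf K\cdot\mathbf x})$. For amplitudes $\mathbf t$ and $\beta\,\mathbf t\times\hat{\mathbf k}'$, it is proportional to $(\hat{\mathbf k}\times\hat{\mathbf k}')\Re(\beta e^{i\mathbf K\cdot\mathbf x})$. As $\beta$ is an arbitrary complex number, the transform $\int\mathbf w\,e^{i\mathbf K\cdot\mathbf x}d^3x$ is orthogonal to both directions and hence parallel to $\mathbf K$. Its $z$ component is zero, so it vanishes when $K_z\ne0$. These vectors $\mathbf K$ fill an open set, and the transform is an entire function. Therefore $\mathbf w=0$.

The second plane is also needed. Integrating Eq.~\eqref{Sphi} gives, to leading order in $(kW_0)^{-1}$,
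\begin{equation}\label{offset}
\frac{J^{(0)}}{D_0}=\frac{\psi_0}{2A_\times B_0\,\ell\,\omega}\Big\{2\Im c^y_{00}+\sum_{n,l}\big[2\Im(c^{x*}_{nl}c^y_{nl})-l(\sigma^x_{nl}+\sigma^y_{nl})\big]\Big\},
\end{equation}
where the prefactor is $2.7\times10^{23}$. On the downstream plane alone, an ellipticity with $\sigma^y_{00}\simeq4\times10^{-48}$ would imitate the signal.

Equation~\eqref{offset} also gives the effect of a relative gain mismatch $\epsilon$ between the planes, which leaves a residual $\epsilon J^{(0)}$. This residual involves a single real property of the beam. In principle it can be removed by adjusting the ellipticity $\Im c^y_{00}$ until the upstream reading is zero, because Eq.~\eqref{null} then makes the downstream background zero as well.

Errors that vary across a receiver are not removed in this way. If the gain and orientation of each element are accurate to a combined relative error $\epsilon$, the estimate leading to Eq.~\eqref{leak} bounds the added noise by
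\begin{equation}\label{calib}
\epsilon\,\Lambda\,(1+\st)\,\|XF\|\,\|F\|\,D_0<2.2\times10^{26}\,\epsilon\,(1+\st)\,D_0 .
\end{equation}
The accuracy that this guarantee demands is extreme. It is comparable to the alignment that Eq.~\eqref{tilt} already requires of the conventional receiver, even with a perfect GB.

\section{Conclusion and Discussion}\label{sec5}

We have studied the energy-flux noise of an imperfect GB in the Li-Baker detector with fields that satisfy all of the Maxwell equations. For the conventional readout, co-polarized and cross-polarized LG modes both impose tolerances at the $10^{-49}$ level, so a polarizer cannot provide the required suppression.

The two-plane readout removes this requirement. With unbounded receivers its noise is exactly zero for every forward beam, and its response to the GW is given by Eq.~\eqref{main}. With receivers of radius $1\,\mathrm m$, the noise-to-signal ratio is below $10^{-10}$ for $\st\le10^{-2}$ and mode orders up to $20$. At $\st=10^{-3}$, this worst-case bound lies 32 orders of magnitude below the Monte Carlo value of Ref.~\cite{Yang}.

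These results do not show that a strain of $10^{-30}$ is detectable. They assume receivers that do not disturb the beam, and the guarantee~\eqref{calib} calls for an accuracy far beyond present instruments. Reflected waves and scattering between the two planes are not covered by Eq.~\eqref{null}. In addition, the part of the converted wave that overlaps the Gaussian mode carries only $\pi W_0^2|\mathcal E_+|^2/\mu_0c\simeq2\times10^{-42}\,\mathrm W$, or about $10^{-19}$ photons per second, so the shot noise of a coherent GB remains far above the signal. Within the noise model in which the $10^{-49}$ limit was obtained, however, that limit is a property of the readout and can be avoided with a beam of ordinary purity.

\begin{thebibliography}{99}
\bibitem{Abbott} B.~P. Abbott et al., Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{Aggarwal} N. Aggarwal et al., Living Rev. Relativ. \textbf{24}, 4 (2021), arXiv:2011.12414.
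\bibitem{Gertsenshtein} M.~E. Gertsenshtein, Sov. Phys. JETP \textbf{14}, 84 (1962).
\bibitem{Boccaletti} D. Boccaletti, V. De Sabbata, P. Fortini and C. Gualdi, Nuovo Cimento B \textbf{70}, 129 (1970).
\bibitem{Li2003} F.-Y. Li, M.-X. Tang and D.-P. Shi, Phys. Rev. D \textbf{67}, 104008 (2003), arXiv:gr-qc/0306092.
\bibitem{Li2008} F. Li, R.~M.~L. Baker Jr., Z. Fang, G.~V. Stephenson and Z. Chen, Eur. Phys. J. C \textbf{56}, 407 (2008), arXiv:0806.1989.
\bibitem{Li2009} F. Li et al., Phys. Rev. D \textbf{80}, 064013 (2009), arXiv:0909.4118.
\bibitem{Ringwald} A. Ringwald, J. Sch\"utte-Engel and C. Tamarit, JCAP \textbf{03}, 054 (2021), arXiv:2011.04731.
\bibitem{Yang} L.-L. Yang, H. Yu, P.-P. Wang, J. Li and C.-G. Shao, \emph{Energy-flux noise induced by imperfections of the Gaussian beam in the Li-Baker HFGW detector}, arXiv:2610.39248 (2026).
\bibitem{Kwee} P. Kwee et al., Opt. Express \textbf{20}, 10617 (2012).
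\bibitem{Allen} L. Allen, M.~W. Beijersbergen, R.~J.~C. Spreeuw and J.~P. Woerdman, Phys. Rev. A \textbf{45}, 8185 (1992).
\bibitem{Berry} M.~V. Berry, J. Opt. A \textbf{11}, 094001 (2009).
\bibitem{Bekshaev} A. Bekshaev, K.~Y. Bliokh and M. Soskin, J. Opt. \textbf{13}, 053001 (2011), arXiv:1011.0862.
\bibitem{Barnett} S.~M. Barnett and L. Allen, Opt. Commun. \textbf{110}, 670 (1994).
\bibitem{Ornigotti} M. Ornigotti and A. Aiello, \emph{Surface angular momentum of light beams}, arXiv:1304.5018 (2013).
\bibitem{Wu} H. Wu and X. Fan, \emph{Detectability of an orbital-angular-momentum-based gravitational wave detector}, arXiv:2611.00085 (2026).
\bibitem{Lax} M. Lax, W.~H. Louisell and W.~B. McKnight, Phys. Rev. A \textbf{11}, 1365 (1975).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sec.~18.18 (Poisson kernel for the Hermite polynomials).
\end{thebibliography}

\end{document}
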